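# A self-dual triple move and the factorial moment duality for interactive neutral reproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake, Cordero and Dopmeyer proved a factorial moment duality between a Moran model with interactive neutral reproduction and a counting process with pairwise branching. We give a short combinatorial proof. As far as type counts are concerned, interactive reproduction is ordinary resampling plus a move on three individuals. This move is its own dual, because a certain $4\times4$ matrix is symmetric. The dual process can then be read off from the forward model, with no computation involving falling factorials. We also construct an ordered particle system in which the duality holds pathwise.

## 1. The theorem and its earlier proofs

Fix $N\ge1$ and nonnegative parameters $r,\kappa,u,\nu_0,\nu_1,s_1,s_2,\dots$ with $\nu_0+\nu_1=1$ and $\sum_m s_m<\infty$. Write $[n]=\{1,\dots,n\}$ and $[0]=\varnothing$.

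The chain $X$ on $\{0,\dots,N\}$ counts the unfit individuals in a population of size $N$. Its rates are
$$
\begin{aligned}
i\to i+1:&\quad w(i)+u\nu_1(N-i),\\
i\to i-1:&\quad w(i)+u\nu_0\,i+i\sum_{m\ge1}s_m\bigl(1-(i/N)^m\bigr),
\end{aligned}
\qquad\text{where}\quad
w(i)=\frac{i(N-i)}{2N}\Bigl(r+\kappa\frac{N-i}{N}\Bigr).
$$
The term containing $\kappa$ is *interactive neutral reproduction*: one individual copies the type of another, provided a randomly chosen checking individual is fit.

Let $p^n_{mj}$ be the probability that $m$ uniform draws with replacement from $[N]$ contain exactly $j$ distinct points outside $[n]$. The chain $Z$ on $\{0,\dots,N\}\cup\{\Delta\}$, with $\Delta$ absorbing, has rates
$$
\begin{aligned}
n\to n+j:&\quad n\sum_{m\ge j}s_m\,p^n_{mj}+\mathbf 1_{\{j=1\}}\frac{\kappa}{N^2}\binom n2(N-n)\qquad(j\ge1),\\
n\to n-1:&\quad \frac1N\binom n2\Bigl(r+\kappa\frac{N-n+1}{N}\Bigr)+u\nu_1n,\\
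n\to\Delta:&\quad u\nu_0n .
\end{aligned}
$$
Put $H(i,n)=i^{\underline n}/N^{\underline n}$, where $x^{\underline n}=x(x-1)\cdots(x-n+1)$, and put $H(i,\Delta)=0$.

**Theorem 1** (Baake, Cordero, Dopmeyer [2]). *For all $t\ge0$, $i\in\{0,\dots,N\}$ and $n\in\{0,\dots,N\}\cup\{\Delta\}$,*
$$
\mathbb E\bigl[H(X_t,n)\mid X_0=i\bigr]=\mathbb E\bigl[H(i,Z_t)\mid Z_0=n\bigr].
$$

This is the main theorem of [2], where it is stated under the stronger assumption $0<\sum_m ms_m<\infty$.

### Previous work

The proof in [2] starts from the ancestral influence graph and traces back families of compatible type configurations. It permutes and recombines them across different realizations to form a "Frankenstein process". A further auxiliary process and an interpolation argument justify the recombination. The duality obtained is not pathwise, and the authors write that they know of no alternative particle picture matching the forward and backward evolutions.

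They also remark that, once $Z$ is known, the theorem can be checked by a generator calculation. For $r=1$ and $\kappa=0$, Baake, Esercito and Hummel carried out this calculation [3, Theorem 2.3]. On this route one takes differences of $H$ in each variable and matches the resulting expressions in falling factorials. The selection terms in [3] involve Stirling numbers. For the corresponding moment duality in the diffusion limit, see [5, 7].

### What is new

1. **A short proof of Theorem 1 (Section 2).** The new observation is that the three-individual part of interactive reproduction is *self-dual*. Pairwise branching is the forward rule itself, applied to the ancestral lines in place of the fit individuals. The proof needs none of the auxiliary processes of [2]. Unlike the generator calculation, it produces $Z$ instead of requiring it as input, and it never manipulates a formula for $H$ or $p^n_{mj}$. The only calculations are counting events and averaging two rows of a $4\times4$ matrix.

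2. **A pathwise strengthening (Section 3).** We construct $X$ and $Z$ from the same Poisson events so that the first $n$ individuals are all unfit at time $t$ if and only if the first $Z_t$ were all unfit at time $0$. This is not needed for Theorem 1.

The other ingredients are standard. Duality through disjointness of sets is classical [8]; see [1] for the complete graph and [10] for the sampling interpretation of $H$. The backward rules for resampling, selection and mutation are those of the killed ancestral selection graph [3, 9]. The idea of using exchangeability within an interactive event is taken from [2, Section 4.1].

## 2. Proof of Theorem 1

Let $F\subseteq[N]$ denote the set of fit individuals, of size $f=N-i$, and let $A\subseteq[N]$ denote a sample, of size $n$. Call a random set *uniform* if it is uniformly distributed among the subsets of its size. The number $H(i,n)$ is the probability that $n$ draws without replacement all miss $F$. By symmetry,
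$$
\mathbb P(F\cap A=\varnothing)=H(i,n)\quad\text{if $F$ and $A$ are independent and at least one is uniform.}\tag{1}
$$
We treat $\Delta$ as a formal set, of size $\Delta$, that meets every set (even the empty one) and is unchanged by every move. Then (1) also holds for $A=\Delta$.

### Step 1. The events

The identity $f^2=f+f(f-1)$ splits the neutral rate as
$$
w(i)=\rho\,i(N-i)+g(f),\qquad\text{where}\quad \rho=\frac r{2N}+\frac{\kappa}{2N^2},\quad g(k)=\frac\kappa{N^2}\binom k2(N-k).\tag{2}
$$
The first term is ordinary resampling. The second counts triples with exactly two fit members, which suggests the following move.

**The triple move.** Let $T\subseteq[N]$ have three elements, and let $S\subseteq[N]$. If $|S\cap T|\ne2$, put $\tau_TS=S$. Otherwise toss a fair coin. On heads, obtain $\tau_TS$ by adding the third point of $T$ to $S$. On tails, obtain it by deleting a uniformly chosen point of $S\cap T$.

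Each event $e$ in the following table has a forward move $F\mapsto eF$ and a backward move $A\mapsto e^*A$. The rates are per choice of the labels in $[N]$.

| Event $e$ | Rate | Forward move on $F$ | Backward move on $A$ |
|---|---|---|---|
| resampling $(a,b)$, $a\neq b$ | $\rho$ | $a$ takes the type of $b$ | if $a\in A$, remove $a$ and add $b$ |
| selection $(a;b_1,\dots,b_m)$ | $s_m/N^m$ | if some $b_j\in F$, add $a$ | if $a\in A$, add $b_1,\dots,b_m$ |
| deleterious mutation $a$ | $u\nu_1$ | remove $a$ | remove $a$ |
| beneficial mutation $a$ | $u\nu_0$ | add $a$ | if $a\in A$, go to $\Delta$ |
| triple $T$ | $2\kappa/N^2$ | apply $\tau_T$ | apply $\tau_T$ |

We read off the rates at which $i=N-|F|$ and $n=|A|$ change.

- *Resampling* gives $i\to i\pm1$ at rate $\rho\,i(N-i)$ each, and $n\to n-1$ at rate $\rho\,n(n-1)$.
- *Selection* of order $m$ gives $i\to i-1$ at rate $i\,s_m(1-(i/N)^m)$, and $n\to n+j$ at rate $n\,s_m\,p^n_{mj}$.
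- *Deleterious mutation* gives $i\to i+1$ at rate $u\nu_1(N-i)$, and $n\to n-1$ at rate $u\nu_1n$.
- *Beneficial mutation* gives $i\to i-1$ at rate $u\nu_0i$, and $n\to\Delta$ at rate $u\nu_0n$.
- *Triples* give $i\to i\pm1$ at rate $g(f)$ each, and $n\to n\pm1$ at rate $g(n)$ each.

By (2), the forward rates are those of $X$. The backward rates are those of $Z$, since
$$
\rho\,n(n-1)+g(n)=\frac1N\binom n2\Bigl(r+\kappa\frac{N-n+1}N\Bigr).
$$

### Step 2. One event

**Lemma.** *Let $F$ and $A$ be independent uniform sets of given sizes. For every event $e$,*
$$
\mathbb P(eF\cap A=\varnothing)=\mathbb P(F\cap e^*A=\varnothing).
$$

*Proof.* If $A=\Delta$, both sides vanish. In the first four rows of the table, the conditions $eF\cap A=\varnothing$ and $F\cap e^*A=\varnothing$ are equivalent for every $F$ and $A$, directly from the rules.

For a triple $T$, condition on $F\setminus T$ and $A\setminus T$, which the move does not change. If these sets meet, both probabilities vanish. Otherwise only $F\cap T$ and $A\cap T$ matter. Conditionally, they are independent uniform subsets of $T$ of known sizes $k$ and $l$.

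Let $h(k,l)$ be the probability that two such subsets are disjoint, and let $\tilde h(k,l)$ be the same probability after $\tau_T$ is applied to the first one. The move changes size $2$ to size $1$ or $3$ with equal probability and fixes the other sizes. Since the second subset is uniform and independent, $\tilde h$ is obtained from $h$ by replacing row $2$ with the average of rows $1$ and $3$. With rows and columns indexed by $0,1,2,3$,
$$
h=\begin{pmatrix}1&1&1&1\\1&2/3&1/3&0\\1&1/3&0&0\\1&0&0&0\end{pmatrix},
\qquad
\tilde h=\begin{pmatrix}1&1&1&1\\1&2/3&1/3&0\\1&1/3&\mathbf{1/6}&0\\1&0&0&0\end{pmatrix}.
$$
Only a diagonal entry has changed, so $\tilde h$ is symmetric. The two conditional probabilities are $\tilde h(k,l)$ and $\tilde h(l,k)$, and are therefore equal. ∎

### Step 3. Many events

The total rate $\lambda$ of all events is finite, and we may assume it is positive. Choose one event $e$ with probability proportional to its rate. Let $P$ and $Q$ be the transition matrices that its forward and backward moves induce on $i$ and $n$.

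Take $F$ and $A$ as in the lemma, independent of $e$. Then $A$ is uniform and independent of $eF$, while $F$ is uniform and independent of $e^*A$. By (1), the lemma says
$$
\sum_{i'}P(i,i')\,H(i',n)=\sum_{n'}Q(n,n')\,H(i,n').
$$
Thus $PH=HQ^{\mathsf T}$, and by induction $P^kH=H(Q^k)^{\mathsf T}$ for all $k\ge0$. By Step 1, the time-$t$ transition matrices of $X$ and $Z$ are the averages of $P^k$ and $Q^k$ over a Poisson$(\lambda t)$ number $k$ of events. Taking this average proves Theorem 1. ∎

## 3. A pathwise version

For triples, the lemma is an equality of probabilities only. It can be made an equality of events by ordering the individuals and sampling the first $n$, as in the lookdown construction of Donnelly and Kurtz [4]. Write $[\Delta]=\Delta$.

A *mark* is an event from the table, together with the outcome of a fair coin if the event is a triple. Let marks arrive as a Poisson process with the rates in the table. To each mark $e$ we will assign a deterministic map $\Phi_e$ on subsets of $[N]$ and a deterministic map $z_e$ on $\{0,\dots,N\}\cup\{\Delta\}$. These define two processes:

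- $F_t$ is obtained from $F_0$ by applying $\Phi_e$ for the marks in $[0,t]$, earliest first.
- $Z^t_s(n)$, for $0\le s\le t$, is obtained from $n$ by applying $z_e$ for the marks in $[t-s,t]$, latest first.

**Theorem 2.** *The maps can be chosen so that the following hold.*

**(a)** *For every realization of the marks and all $F_0$, $t$ and $n$,*
$$
F_t\cap[n]=\varnothing\iff F_0\cap[Z_t^t(n)]=\varnothing .
$$

**(b)** *For fixed $t$, the process $(Z^t_s(n))_{0\le s\le t}$ has the law of $Z$ started at $n$.*

**(c)** *If $F_0$ is uniform of size $N-i$ and independent of the marks, then $(N-|F_t|)_{t\ge0}$ has the law of $X$ started at $i$. Moreover, $F_t$ is uniform given $(|F_s|)_{s\le t}$.*

*Proof.* We first define maps $\phi_e$ and sets $B_e(n)$, possibly equal to $\Delta$, such that for all $F$ and $0\le n\le N$,
$$
\phi_e(F)\cap[n]=\varnothing\iff F\cap B_e(n)=\varnothing.\tag{3}
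$$
For marks other than triples, take $\phi_e(F)=eF$ and $B_e(n)=e^*[n]$.

For a triple $T=\{a<b<c\}$, write the types at $a,b,c$ as a binary word, with $1$ for fit. Let $\phi_e$ act as follows on $T$ and as the identity elsewhere.

| Input | 000 | 100 | 010 | 001 | 110 | 101 | 011 | 111 |
|---|---|---|---|---|---|---|---|---|
| Heads | 000 | 100 | 010 | 010 | 111 | 111 | 010 | 111 |
| Tails | 000 | 100 | 001 | 001 | 111 | 100 | 001 | 111 |

The first digit never changes, and the output is $000$ exactly when the input is. On heads, the output begins with $00$ exactly when the input is $000$. On tails, it begins with $00$ exactly when the input begins with $0$. Hence (3) holds with
$$
B_e(n)=\begin{cases}
[n]\cup\{c\}&\text{if $b\le n<c$ and the coin shows heads},\\
[n]\setminus\{b\}&\text{if $b\le n<c$ and the coin shows tails},\\
[n]&\text{otherwise.}
\end{cases}\tag{4}
$$

Next we reorder the individuals. For any mark $e$, the sets $B_e(n)$ other than $\Delta$ increase with $n$. Indeed, by (3), a point $x$ lies in such a set $B_e(n)$ exactly when $\phi_e(\{x\})$ meets $[n]$. So we can fix a permutation $\pi_e$ of $[N]$ that maps an initial segment onto each of these sets. Define
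$$
\Phi_e(F)=\phi_e(\pi_eF),\qquad z_e(n)=|B_e(n)|,\qquad z_e(\Delta)=\Delta .
$$

*Proof of (a).* We have $B_e(n)=\pi_e[z_e(n)]$ whenever $B_e(n)\ne\Delta$. Thus (3) gives
$$
\Phi_e(F)\cap[n]=\varnothing\iff F\cap[z_e(n)]=\varnothing .
$$
This also holds when $z_e(n)=\Delta$, since both sides are then false. Apply it successively to the finitely many marks in $[0,t]$.

*Proof of (b).* For a triple, (4) shows that $z_e(n)$ has the law of $|\tau_T[n]|$. So for a random mark $e$, the value $z_e(n)$ has law $Q(n,\cdot)$. Reversing time on $[0,t]$ preserves the law of the marked Poisson process, and (b) follows.

*Proof of (c).* Consider the table for a triple, with a fair coin. A uniform input with a single $1$ gives a uniform output with a single $1$. A uniform input with two $1$s gives $111$ with probability $1/2$, and each of $100,010,001$ with probability $1/6$. The inputs $000$ and $111$ are fixed. These are exactly the output laws of $\tau_T$ on uniform inputs.

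Now let $F$ be uniform of size $N-i$, and let $e$ be an independent random mark. Then $\pi_eF$ is again uniform and independent of $e$, so $\Phi_e(F)$ has the law of $\phi_e(F)$. Conditioning on $F\setminus T$ in the case of a triple, the preceding paragraph shows that this is the law of $eF$ in Step 3.

That law is invariant under permutations of $[N]$, because the rules of Section 2 are. Hence $N-|\Phi_e(F)|$ has law $P(i,\cdot)$, and $\Phi_e(F)$ is uniform given its size. By induction over the marks, the unfit counts form a Markov chain with matrix $P$, and the current set is uniform given all counts so far. The arrival times are independent of this chain of sets, which proves (c). ∎

**Remark (why the samples are restricted to initial segments).** Suppose maps $\phi,\psi$ on subsets of $[N]$ satisfy $\phi(F)\cap A=\varnothing\iff F\cap\psi(A)=\varnothing$ for *all* $F$ and $A$. Testing with singletons $F$ gives $\psi(A)=\bigcup_{a\in A}\psi(\{a\})$. This union form is also that of the ancestral maps in the recent lookdown constructions of [6].

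Now take $N\ge3$ and $\kappa>0$, with no selection or mutation. Then $Z$ never leaves state $1$. Backward maps of union form whose size process is $Z$ from every initial sample would have to send singletons to singletons, and so could never enlarge a set. But $Z$ jumps from $2$ to $3$ at positive rate. Thus no graphical representation of this kind gives the pathwise identity for all samples at once.
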